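\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\renewcommand{\l}{\mathfrak{l}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Li}{Li}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
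\newtheorem*{theor}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Level raising at every point of a quaternionic eigenvariety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study level raising for overconvergent $p$-adic automorphic forms on a definite quaternion algebra over a totally real field $F$. Newton showed that a point of the eigenvariety which satisfies the level raising condition at a prime $\l$, and is not `very Eisenstein', lies on an $\l$-new component. We determine what happens at every point and for every finite set of primes.

If $F\neq\Q$ the level can always be raised, at all the primes simultaneously. If $F=\Q$ the same is true except at two points (up to twist). At these, the level can be raised if and only if a determinant of $p$-adic logarithms and dilogarithms vanishes. We give examples where it does not vanish.
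\end{abstract}
\maketitle

\section{Introduction}
The level raising theorems of Ribet \cite{Ri} and Diamond--Taylor \cite{DT} produce congruences between oldforms and newforms. Paulin conjectured a geometric analogue, in which congruences are replaced by intersections of irreducible components of the eigencurve. Under hypotheses on the residual Galois representation this was proved in \cite{Pa} and \cite{N2}. For definite quaternion algebras it was proved by Newton, over $\Q$ in \cite{N1} and over totally real fields in \cite[Theorem 4.3]{N}. Newton's theorem concerns one auxiliary prime, and it excludes the `very Eisenstein' points, which have reducible Galois representation and, essentially, parallel weight two.

In this paper we allow every point and any finite set of auxiliary primes. The statement with no hypothesis turns out to be true if $F\ne\Q$ and false if $F=\Q$, and we find the exact obstruction.

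Here is the notation needed to state the result. Let $D$ be a totally definite quaternion algebra over a totally real field $F$, with discriminant $\delta$ prime to $p$, and let $\n$ be an ideal coprime to $p\delta$. For a finite set $\Omega$ of primes not dividing $\n p\delta$, let $\E^D(\n;\Omega)$ be the reduced eigenvariety of tame level $U_1(\n)\cap U_0(\prod_{\l\in\Omega}\l)$. It contains $\E^D(\n)=\E^D(\n;\emptyset)$. An irreducible component is \emph{$\Omega$-new} if all its essentially classical points are special (a twist of Steinberg) at every $\l\in\Omega$.

For $F=\Q$ we single out two systems of Hecke eigenvalues:
\begin{align*}
e_2&:\quad\text{weight }2,\quad T_v=1+v,\quad U_p=p,\\
e_0&:\quad\text{weight }0,\quad T_v=1+v^{-1},\quad U_p=1.
\end{align*}
The first belongs to the constant functions. Their twists by characters unramified outside $p$ will be called simply twists. In section \ref{pairing} we define an alternating bilinear form $\LL:\Z_{(p)}^\times\times\Z_{(p)}^\times\to\Q_p$. Whenever $z$ and $1-z$ lie in $\Z_{(p)}^\times$ it satisfies
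\[\LL(z,1-z)=D_p(z):=\Li_2(z)+\tfrac12\log(z)\log(1-z),\]
where $\log$ is the $p$-adic logarithm and $\Li_2$ is Coleman's dilogarithm \cite{Co}. For a finite set $\Sigma$ of primes different from $p$, let $\log_\Sigma$ be the column vector $(\log l)_{l\in\Sigma}$ and put
\[\LL_\Sigma=(\LL(l,q))_{l,q\in\Sigma},\qquad
\LL_\Sigma^+=\begin{pmatrix}\LL_\Sigma&\log_\Sigma\\-{}^t\!\log_\Sigma&0\end{pmatrix}.\]

\begin{theor}
Let $\phi$ be any point of $\E^D(\n)$, and let $\Omega$ be a non-empty finite set of primes not dividing $\n p\delta$. Suppose that $T_\l^2(\phi)-(\N\l+1)^2S_\l(\phi)=0$ for all $\l\in\Omega$.
\begin{enumerate}
\item Unless $F=\Q$, $\n=1$ and $\phi$ is a twist of $e_2$ or $e_0$, the point $\phi$ lies on an $\Omega$-new component of $\E^D(\n;\Omega)$.
\item Suppose $F=\Q$ and $\n=1$, and put $\Sigma=\Omega\cup\{q\mid\delta\}$. If $\phi$ is a twist of $e_2$, it lies on an $\Omega$-new component if and only if $\det\LL_\Sigma=0$. If $\phi$ is a twist of $e_0$, it lies on an $\Omega$-new component if and only if $\det\LL^+_\Sigma=0$.
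\end{enumerate}
\end{theor}

An alternating matrix of odd size is singular. So $e_2$ can be obstructed only when $|\Omega|$ is odd, and $e_0$ only when $|\Omega|$ is even. In particular, for one prime, Newton's hypothesis can be dropped everywhere except at twists of the constant function with $F=\Q$ and $\n=1$. That exception does occur. It occurs for $(p,\delta,l)=(5,2,3)$, and, for every $p$ and every prime discriminant, for a set of primes $l$ of density one (section \ref{examples}). The eigencurve near $e_2$ was studied by Majumdar \cite{Ma}, who showed that it is smooth at prime tame level and singular when the tame level is a product of two primes. The singularity there comes from two old components; our theorem decides whether there is also a new one.

Compared with \cite{N}, there are three further steps. First, level raising cannot simply be iterated, because a definite quaternion algebra can acquire ramified primes only in pairs. We therefore prove a form of Ihara's lemma at two primes, using Shimura curves. The passage between definite and indefinite algebras follows \cite{DT}, and the Frobenius relation that we use goes back to Ihara \cite{Ih}. Forms of Ihara's lemma modulo $p$ are proved under large image or banality hypotheses in \cite{MS} and \cite{Ya}; we need no residual hypothesis. Second, for $F\neq\Q$ we reach the reducible points by a codimension argument, which does not need Leopoldt's conjecture. Third, for $F=\Q$ we study the reducible points by Galois deformation theory. Here we use the methods of Bella\"iche--Chenevier \cite{BC}, and we apply the numerical criterion to an Eisenstein ideal in the manner of \cite{SW}, \cite{WWE2} and \cite{BDP}. The form $\LL$ enters through a Massey product, as do the invariants in \cite{WWE1}. Up to sign, it is the alternating part of a bilinear form found by Dan-Cohen and Wewers \cite{DCW} in Chabauty--Kim theory.

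\section{Overconvergent automorphic forms and Ihara's lemma at two primes}

\subsection{Notation}
We keep the conventions of \cite[\S2]{N}. The coefficient field $K/\Q_p$ is finite and is enlarged whenever necessary. We write $\chi$ for the cyclotomic character and $\sigma_v\in G_F$ for an arithmetic Frobenius element. Weight space $\W$ parametrises pairs $(\nn,\vv)$ of characters of $\OO_p^\times$ such that $\nn\vv^2$ kills a subgroup of finite index in $\OO_F^\times$. An overconvergent form of level $U$ is a function $f:D^\times\backslash D_f^\times\to\mathscr{A}$ with $f(gu)=f(g)u_p$ for $u\in U$. Here $\mathscr A$ is a Banach space of $r$-analytic functions on $\OO_p$, with the action
\[\Big(y\cdot\begin{pmatrix}a&b\\c&d\end{pmatrix}\Big)(z)=\nn(cz+d)\,\vv(ad-bc)\,y\Big(\frac{az+b}{cz+d}\Big).\]
Our eigenvarieties are built from $U_\pi$ and the operators $T_v,S_v$ away from the level. We use the following standard facts.

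\begin{enumerate}
\item[(E1)] The eigenvarieties are locally finite over $\W$ and equidimensional of dimension $\dim\W$. Call a point \emph{essentially classical} if it is the twist, by a character unramified outside $p$, of a point attached to an infinite-dimensional automorphic representation. The essentially classical points of small slope, where the whole generalised eigenspace consists of twists of classical forms, are Zariski dense (see \cite[Theorem 2.6]{N}).
\item[(E2)] There is a continuous pseudocharacter $\mathbf t$ of $G_F$, with determinant $\mathbf d$, such that $\mathbf t(\sigma_v)=T_v$ and $\mathbf d(\sigma_v)=(\N v)S_v$ for $v$ away from the level. Its restriction to inertia at any $v\nmid p$ is constant on irreducible components. We write $\rho_\phi$ for the semisimple representation at a point $\phi$. If $\nn(x)=\exp(\sum_\iota n_\iota\log\iota(x))$ near $1$, where $\iota$ runs over the embeddings $F\to K$, then the two $\iota$-Sen weights of $\rho_\phi$ differ by $n_\iota+1$ (see \cite[\S\S7.5, 7.8]{BC2}).
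\item[(E3)] Let $Z$ be an irreducible component of one eigenvariety. If the weights and eigenvalues of a Zariski dense set of points of $Z$ occur in a second eigenvariety, then there is a morphism from $Z$ to the second eigenvariety preserving weights and eigenvalues (\cite{Ch}, \cite[Theorem 3.2.1]{JN}).
\end{enumerate}
For $v\nmid\n p$ put
\[P_v=\mathbf t(\sigma_v)^2-(\N v+1)^2(\N v)^{-1}\mathbf d(\sigma_v).\]
This is $T_v^2-(\N v+1)^2S_v$ if $v$ is away from the level. It vanishes at $\phi$ exactly when the eigenvalues of $\rho_\phi(\sigma_v)$ have ratio $(\N v)^{\pm1}$.

\subsection{New components}
Let $i_\l(f_1,f_2)=f_1+f_2|\eta_\l$ be the degeneracy map which adds $\l$ to the level, and let $i_\l^\dagger$ be the pair of trace maps in the other direction. By \cite[\S2]{N},
\begin{equation}\label{matrix}
i_\l^\dagger i_\l=\begin{pmatrix}\N\l+1&S_\l^{-1}T_\l\\T_\l&\N\l+1\end{pmatrix}.
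\end{equation}

\begin{lemma}\label{dichotomy}
Let $Z$ be an irreducible component of $\E^D(\n;\Omega)$ and let $\l\in\Omega$. If $P_\l$ vanishes on $Z$, then every essentially classical point of $Z$ is special at $\l$, and $Z\not\subset\E^D(\n;\Omega\setminus\{\l\})$. Otherwise $Z$ is not $\l$-new and is not contained in the support of $\coker(i_\l)$.
\end{lemma}
\begin{proof}
At an essentially classical point the local factor at $\l$ is generic and has an Iwahori fixed vector. So either it is special and $P_\l=0$, or it is an irreducible unramified principal series and $P_\l\neq0$. With (E1) this gives the first claim. For the second, take an essentially classical point of $Z$ of small slope with $P_\l\neq0$. Its generalised eigenspace is $\l$-old, so $\coker(i_\l)$ vanishes there by Nakayama's lemma.
\end{proof}

Put $\Sigma=\Omega\cup\{\q\mid\delta\}$, and let $\NN(\n,\Sigma)$ be the union of the $\Omega$-new components of $\E^D(\n;\Omega)$. By the Jacquet--Langlands correspondence and (E3), its set of points depends only on $\n$ and $\Sigma$, and not on the choice of a definite $D$ whose ramified primes lie in $\Sigma$. Indeed, the morphism in (E3) has discrete fibres, so it maps a component on which $P_\l=0$ into a component on which $P_\l=0$. For the same reason, when $F=\Q$ the space $\NN(\n,\Sigma)$ contains every component of a cuspidal eigencurve for $\GL_2$ whose classical cuspidal points are unramified twists of Steinberg at $\Sigma$ and have conductor dividing $\n$ away from $\Sigma\cup\{p\}$.

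Fix $\phi\in\E^D(\n;\Omega)$, and let $(A,\m)$ be the completed local ring of $\W$ at its weight. For $\Omega'\subset\Omega$, let $M_{\Omega'}$ be the completion at $\phi$ of the module of finite slope forms of tame level $U_1(\n)\cap U_0(\prod_{\l\in\Omega'}\l)$. It is finite free over $A$, and $M_{\Omega'}/\m M_{\Omega'}$ is the generalised $\phi$-eigenspace. Lemma \ref{dichotomy} gives the criterion
\begin{equation}\label{criterion}
\phi\in\NN(\n,\Sigma)\iff M_\Omega\Big/\sum_{\l\in\Omega}i_\l\big(M^2_{\Omega\setminus\{\l\}}\big)\text{ has positive rank over }A.
\end{equation}

\subsection{One prime}
The next lemma collects what we need from \cite{N}.

\begin{lemma}\label{ihara1}
Let $\l\in\Omega\setminus\Omega'$.
\begin{enumerate}
\item If $f_1,f_2$ are continuous functions on $D^\times\backslash D_f^\times/\GL_2(\OO_\l)$ with $i_\l(f_1,f_2)=0$, then they factor through the reduced norm $Nm$.
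\item If $\rho_\phi$ is not of the form $\psi\oplus\psi\chi$, then $i_\l:M_{\Omega'}^2\to M_{\Omega'\cup\{\l\}}$ is injective modulo $\m$.
\item The map $i_\l^\dagger:M_{\Omega'\cup\{\l\}}\to M_{\Omega'}^2$ is surjective, and $\coker(i_\l^\dagger i_\l)\cong M_{\Omega'}/P_\l M_{\Omega'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), each $f_j$ is invariant under two adjacent maximal compact subgroups, hence under $\SL_2(F_\l)$, and we apply strong approximation.

If $f$ factors through $Nm$, then $T_vf=(\N v+1)f|\eta_v$. If $f$ is also an eigenform, the eigenvalues of the translations $\eta_v$ extend by continuity to an id\`ele class character $\psi$, and the Galois representation of $f$ is $\psi\oplus\psi\chi$. This proves (2).

The transpose of $i_\l^\dagger$ modulo $\m$ is the degeneracy map on dual overconvergent forms \cite[Proposition 2.10]{N}. It is injective, because a dual form which factors through $Nm$ is zero by \cite[Lemma 2.15]{N} (the proof there does not involve the tame level). So $i^\dagger_\l$ is surjective. The last claim follows from (\ref{matrix}), since $\N\l+1$ is a unit.
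\end{proof}

\subsection{Two primes}
Fix distinct primes $\q,\l\nmid\n p\delta$ and an element $h\in G_F$. Put $\gamma=\sigma_\l^2h\sigma_\l^{-2}h^{-1}$, choose distinct primes $v_j$ with Frobenius elements $\sigma_{v_j}\to\gamma$, and set
\[\theta=\lim_{j\to\infty}(T_{v_j}-2).\]
The limit exists on the $\Z_p$-valued functions on $D^\times\backslash D_f^\times$ of any fixed level, and on $H^1(X,\Z_p)$ for any Shimura curve $X$. This is because over $\overline\Q_p$ these modules are sums of eigenspaces on which $T_v=\tr\rho(\sigma_v)$ for a continuous $\rho$. The limit therefore exists on their reductions modulo $p^n$, and on continuous functions of fixed tame level with values in a Banach space. The operator $\theta$ commutes with Hecke equivariant maps. It kills functions which factor through $Nm$, since for these $\rho$ is abelian and $\gamma$ is a commutator.

For a compact open subgroup $U$ of the prime-to-$\q$ part of $D_f^\times$, let $Q(U)$ be the cokernel of $i_\q$ on $\Z/p^n$-valued functions of level $U$ away from $\q$.

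\begin{lemma}\label{shimura}
Let $U=\GL_2(\OO_\l)U^\l$ with $U^\l$ sufficiently small, and let $U'\subset U$ be the subgroup of Iwahori level at $\l$. Then $\theta$ kills the kernel of $i_\l:Q(U)^2\to Q(U')$.
\end{lemma}
\begin{proof}
Let $B$ be the quaternion algebra obtained from $D$ by changing the invariants at $\q$ and at one infinite place. Let $X_U$ be its projective Shimura curve over $F$, of maximal level at $\q$ and level $U$ elsewhere, and put $H(U)=H^1(X_{U,\overline F},\Z/p^n)$. We use three facts.
\begin{enumerate}
\item[(a)] At $\q$, the curve $X_U$ has a Cerednik--Drinfeld uniformisation \cite{Va}. The dual graph of its geometric special fibre has as vertices two copies of $D^\times\backslash D_f^\times/\GL_2(\OO_\q)U$, and as edges the corresponding set of Iwahori level at $\q$. So $Q(U)$ is the first cohomology of this graph. This gives an injection $Q(U)\hookrightarrow H(U)$, compatible with Hecke operators and degeneracy maps away from $\q$.
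\item[(b)] At $\l$, the curve $X_U$ has good reduction, and $X_{U'}$ has a semistable model whose special fibre is a union of two copies of that of $X_U$. Up to automorphisms coming from the centre of $B_f^\times$, the two degeneracy maps restrict to $(1,\mathrm{Frob})$ on one copy and to $(\mathrm{Frob},1)$ on the other (\cite[\S10]{Ca1}, \cite[\S10]{Ja}).
\item[(c)] The $\pi$-part of $H^1(X_{U,\overline F},\overline\Q_p)$ is a sum of copies of a twist of $\rho_\pi$ by a character \cite{Ca2}.
\end{enumerate}
By (a), it is enough to show that $\theta$ kills $W=\ker(H(U)^2\to H(U'))$. This is a $G_F$-submodule of $H(U)^2$. The first cohomology of the special fibre of a semistable curve injects into that of the generic fibre. So by (b), every $(y_1,y_2)\in W$ satisfies
\[y_1+z_1\mathrm{Frob}^*y_2=0,\qquad z_2\mathrm{Frob}^*y_1+y_2=0\]
for fixed central elements $z_1,z_2$. Thus $\sigma_\l^2$ acts on $W$ as an element of the centre of $B_f^\times$. It therefore commutes with $h$ on $W$, and $\gamma$ acts trivially on $W$.

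On the other hand, $\gamma$ is killed by every character of $G_F$. By (c) and the Cayley--Hamilton theorem, $\theta=\gamma+\gamma^{-1}-2$ on the torsion free module $H^1(X_{U,\overline F},\Z_p)$, and hence on its quotient $H(U)$. So $\theta W=0$.
\end{proof}

\begin{proposition}\label{ihara2}
Let $\phi\in\E^D(\n;\{\q,\l\})$, with $\rho_\phi$ absolutely irreducible and $P_\l(\phi)=0$. Put
\[L=M_{\{\q\}}/i_\q M_\emptyset^2,\qquad M=M_{\{\q,\l\}}/i_\q M_{\{\l\}}^2.\]
Then $L$ and $M$ are free over $A$, and $i_\l:L^2\to M$ is injective modulo $\m$.
\end{proposition}
\begin{proof}
Freeness follows from Lemma \ref{ihara1}(2) at $\q$. The eigenvalues of $\rho_\phi(\sigma_\l^2)$ have ratio $(\N\l)^{\pm2}\neq1$. The stabilisers of its two eigenlines are proper subgroups of $G_F$, and we choose $h$ outside their union. Then $\rho_\phi(\sigma_\l^2)$ and $\rho_\phi(h)$ have no common eigenvector, so $\tr\rho_\phi(\gamma)\neq2$. Hence $\theta$ is invertible on the generalised $\phi$-eigenspaces.

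Let $f$ be a pair of forms in $M_{\{\q\}}/\m M_{\{\q\}}$ with $i_\l f=i_\q f'$ for some $f'$. We must show that $f$ is $\q$-old. After scaling, $f$ and $f'$ take values in the unit ball $\mathscr A^\circ$. Modulo $p^n$ they are locally constant functions with values in a free $\Z/p^n$-module. So Lemma \ref{shimura} gives
\[\theta f\equiv i_\q g_n\pmod{p^n}\]
for a quadruple $g_n$ of locally constant $\GL_2(\OO_\q)$-invariant functions with values in $\mathscr A^\circ/p^n$.

By Lemma \ref{ihara1}(1), two choices of $g_n$ differ by functions factoring through $Nm$. Thus $\theta g_n$ does not depend on the choice. It follows that the $\theta g_n$ are compatible as $n$ varies. It also follows that $(\theta g_n)|u=\theta g_n$ for every $u$ in the prime-to-$\q$ part of the level of $f$, because $g_n|u$ is another choice. So $g=\lim\theta g_n$ consists of overconvergent forms of tame level $U_1(\n)$, and $\theta^2f=i_\q g$. Now project to the generalised $\phi$-eigenspaces and invert $\theta$.
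\end{proof}

\section{Raising the level}

\subsection{A rank count}
\begin{lemma}\label{rank}
Let $L,M$ be finite free $A$-modules. Suppose that $i:L^2\to M$ is injective modulo $\m$, that $i^\dagger:M\to L^2$ is surjective, and that $i^\dagger i$ is not surjective. Then $\coker(i)$ has positive rank.
\end{lemma}
\begin{proof}
The cokernel is free by the first hypothesis and non-zero by the other two.
\end{proof}

\begin{proposition}\label{step}
Let $\phi\in\NN(\n,\Sigma)$, and let $\l\notin\Sigma$ be prime to $\n p$ with $P_\l(\phi)=0$. Then $\phi\in\NN(\n,\Sigma\cup\{\l\})$ in each of the following cases:
\begin{enumerate}
\item $|\Sigma|\equiv[F:\Q]\pmod2$ and $\rho_\phi$ is not of the form $\psi\oplus\psi\chi$;
\item $\rho_\phi$ is absolutely irreducible.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (1), take $D$ ramified at all of $\Sigma$, so that $M_\emptyset\neq0$. By Lemma \ref{ihara1}, Lemma \ref{rank} applies to $M_\emptyset$ and $M_{\{\l\}}$, and we conclude by (\ref{criterion}).

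In case (2) we may now assume $|\Sigma|\not\equiv[F:\Q]$. Choose $\q\in\Sigma$, take $D$ ramified at $\Sigma\setminus\{\q\}$, and let $L,M$ be as in Proposition \ref{ihara2}. We have $L\neq0$ by (\ref{criterion}). The surjectivity of $i_\l^\dagger$ passes to the quotients, and on them $i_\l^\dagger i_\l$ has cokernel $L/P_\l L\neq0$. So $M/i_\l L^2$ has positive rank, and (\ref{criterion}) applies again.
\end{proof}

\subsection{The case $F\neq\Q$}
\begin{proposition}\label{notQ}
Suppose $F\neq\Q$. Let $\phi\in\NN(\n,\Sigma)$, and let $\l\notin\Sigma$ be prime to $\n p$ with $P_\l(\phi)=0$. Then $\phi\in\NN(\n,\Sigma\cup\{\l\})$.
\end{proposition}
\begin{proof}
Let $Y$ be the zero locus of $P_\l$ in $\NN(\n,\Sigma)$. Its irreducible components have dimension at least $\dim\W-1$. Since $\NN(\n,\Sigma\cup\{\l\})$ is closed, Proposition \ref{step}(2) reduces us to showing that the reducible points of $Y$ lie in a closed analytic subset of dimension at most $\dim\W-2$.

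Let $y\in Y$ with $\rho_y=\mu_1\oplus\mu_2$. Order the characters so that $\mu_1\mu_2^{-1}\chi^{-1}$ is trivial on the decomposition group at $\l$. By (E2), the Sen weights of this character are $\pm(n_\iota+1)-1$, with signs depending on $\iota$. By class field theory its restriction to $\OO_p^\times$ kills a subgroup of finite index in $\OO_F[1/\l]^\times$. Hence
\begin{equation}\label{linear}
\sum_\iota\big(\pm(n_\iota+1)-1\big)\log\iota(x)=0\qquad\text{for all }x\in\OO_F[1/\l]^\times.
\end{equation}
If $x$ is a unit of infinite order, the vector $(\log\iota(x))_\iota$ is non-zero and its entries sum to zero. If $x$ generates a positive power of $\l$, its entries have non-zero sum. So for each choice of signs, (\ref{linear}) imposes at least two independent affine conditions on $(n_\iota)$. The map $(n_\iota):\W\to\mathbb A^{[F:\Q]}$ is smooth, as one sees on tangent spaces. The conditions therefore define a subset of codimension at least two in $\W$, and the eigenvariety is locally finite over $\W$.
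\end{proof}

\section{Reducible points when $F=\Q$}
In this section $F=\Q$. Twisting identifies each eigenvariety with the product of its locus $\vv=1$ and the space of characters of $\Z_p^\times$. We restrict to $\vv=1$ without changing notation. Our spaces are then unions of components of the usual eigencurves, and weight $k$ means $\nn(x)=x^{k-2}$. We have $A=K[[w]]$, where the weight varies by $\langle x\rangle^w=\exp(w\log x)$. The criterion (\ref{criterion}) and Lemma \ref{ihara1} hold as before.

\subsection{A list of points}
Let $\mu$ and $\epsilon$ be primitive Dirichlet characters, with $\mu$ unramified at $p$ and $\epsilon$ even. Define systems of eigenvalues by
\begin{align*}
e_2(\mu,\epsilon)&:\quad\rho=\mu\chi\oplus\mu\epsilon,\quad U_p=p\mu(p),\\
e_0(\mu,\epsilon)&:\quad\rho=\mu\oplus\mu\epsilon\chi^{-1},\quad U_p=\mu(p).
\end{align*}
The weight is determined by $\det\rho$, and $e_k=e_k(1,1)$.

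\begin{lemma}\label{list}
\begin{enumerate}
\item If $e_0(\mu,\epsilon)\in\E^D(\n)$, then $e_2(\mu,\epsilon)\in\E^D(\n)$.
\item Every reducible point $\phi$ of $\E^D(\n)$ is of the form $e_2(\mu,\epsilon)$ or $e_0(\mu,\epsilon)$. The product of the prime-to-$p$ conductors of $\mu$ and $\mu\epsilon$ divides $\n$. For $l\nmid\n p$ we have $P_l(\phi)=0$ if and only if $\epsilon(l)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $\nn$ has finite order, and take the wild level divisible by its conductor. As in \cite[\S7]{Bu}, put $(\partial f)(g)=\nu(g)^{-1}\frac{d}{dz}f(g)$, where $\nu(g)=Nm(g_p)|Nm(g)|$. This maps forms of weight $\nn$ to forms of weight $\nn x^{-2}$, and $\partial T_v=vT_v\partial$, $\partial U_p=pU_p\partial$. Its image is dense, since locally polynomial functions are derivatives and the groups $d^{-1}D^\times d\cap U$ are finite. So $\partial$ is surjective on finite slope generalised eigenspaces, which gives (1).

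For (2) we argue as in \cite[\S4]{BC}. There is a prime $q\mid\delta$, and $P_q(\phi)=0$. A character of $G_\Q$ which is trivial on the decomposition group at $q$ has finite order. So the ratio of the two characters in $\rho_\phi$ is $\chi^{\pm1}$ times a character of finite order, which is even as $\rho_\phi$ is odd. By \cite[Theorem 6.3]{Ki} we have $D_{\mathrm{cris}}(\rho_\phi^\vee)^{\varphi=U_p}\neq0$. Hence one of the characters is $\mu\chi^j$ with $\mu$ unramified at $p$ and $U_p=p^j\mu(p)$, where $j\geq0$.

One Sen weight of $\rho_\phi$ is zero. So the Sen weights of $\mu\chi^j$ and of the other character are $(1,0)$, $(0,-1)$ or $(0,1)$. The first two cases are those in the statement. In the third the eigenform has slope zero, so it is killed by $\partial$ and is classical. As $\rho_\phi$ is reducible, it factors through $Nm$. But such a form has slope one, a contradiction. The claim about conductors follows from the constancy of inertial types in (E2), and the last claim is immediate.
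\end{proof}

From now on $G$ is the Galois group of the maximal extension of $\Q$ unramified outside a finite set, which contains $p$, $\infty$ and all the primes under consideration. We write $G_l$ for a decomposition group. For $\epsilon$ even,
\begin{equation}\label{cohom}
\begin{gathered}
H^1(G,\epsilon^{-1}\chi^2)=H^2(G,\epsilon^{-1}\chi^2)=0,\\
H^1(G,\epsilon\chi^{-1})\xrightarrow{\ \sim\ }H^1(G_p,\epsilon\chi^{-1})\cong K.
\end{gathered}
\end{equation}
The vanishing of $H^2$ comes from the finiteness of $K_2$ of rings of $S$-integers, by \cite{Ta}. The rest follows from the Euler characteristic formula and Poitou--Tate duality.

\subsection{Hida families through weight zero}\label{hida}
Let $\epsilon$ be even, of conductor $f$, and let $N_0$ be the prime-to-$p$ part of $f$. Let $\Sigma$ be a finite set of primes $l\nmid pf$ with $\epsilon(l)=1$. Put $\Sigma_0=\Sigma$ if $\epsilon\neq1$. If $\epsilon=1$, choose $l_0\in\Sigma$ and put $\Sigma_0=\Sigma\setminus\{l_0\}$. Assume that $r=|\Sigma_0|\geq1$.

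Consider the reduced cuspidal ordinary Hecke algebra of tame level $N_0\prod_{l\in\Sigma}l$, with tame character that of $\epsilon$, generated over the Iwasawa algebra by $U_p$ and the $T_v$ away from the level. Let $\T^0$ be its completion at $e_0(1,\epsilon)$, which a priori may be zero. Let $\T\subset\T^0\times A$ be the $A$-algebra generated by the same operators, acting on the second factor by
\[T_v\mapsto1+\epsilon(v)v^{-1}\langle v\rangle^w,\qquad U_p\mapsto1.\]
It is local, reduced and finite flat over $A$. Let $I$ be the kernel of $\T\to A$. The image of $P_l$ in $A$, for $l\in\Sigma$, is $(y-l)(y-l^{-1})$ with $y=l^{-1}\langle l\rangle^w$. This is a uniformiser, because $\log l\ne0$.

\begin{proposition}\label{RT}
There is an isomorphism
\[A[[X_l:l\in\Sigma_0]]/(X_l\widetilde P_l:l\in\Sigma_0)\cong\T,\]
where $\widetilde P_l$ is a lift of $P_l$.
\end{proposition}
\begin{proof}
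\emph{A surjection.} Let $\rho=(\rho_{ij})$ be the Galois representation over the total ring of fractions of $\T$, taken to be diagonal on the Eisenstein factor. On $G_p$ it has an unramified quotient on which $\sigma_p$ acts by $U_p$ \cite{Wi}. Take a basis of eigenvectors for an inertia element at $p$ on which $\epsilon\chi^{-1}\neq1$. Order it so that on $G_p$ we have $\rho_{12}=0$ and $\rho_{11}$ is this unramified character.

Let $\mathcal B$ and $\mathcal C$ be the $\T$-modules generated by the values of $\rho_{12}$ and $\rho_{21}$. We recall the following from \cite[\S2]{BC}. These modules are finitely generated, $\rho_{11}$ and $\rho_{22}$ take values in $\T$, and $\mathcal{BC}$ is the smallest ideal modulo which the trace is a sum of two characters. Moreover $\rho_{12}$ and $\rho_{21}$ define injections
\[\Hom_\T(\mathcal B,K)\hookrightarrow H^1(G,\epsilon^{-1}\chi),\qquad\Hom_\T(\mathcal C,K)\hookrightarrow H^1(G,\epsilon\chi^{-1}).\]
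In particular $\mathcal{BC}\subset I$. Modulo $\mathcal{BC}$, the character $\rho_{11}$ deforms the trivial character and is unramified at $p$. It is therefore trivial, since $\Hom(G,K)=K\log\chi$. This shows that $I=\mathcal{BC}$. By (\ref{cohom}), $\mathcal C$ has a single generator $c_0$.

For $l\in\Sigma_0$ let $\gamma_l$ be an inertia element at $l$ which generates the maximal pro-$p$ quotient of inertia. We claim that the $\rho_{12}(\gamma_l)$ generate $\mathcal B$. A functional which kills them gives a class which is trivial at $p$ and unramified at $\Sigma_0$. By Kummer theory the class lies in the $\epsilon$-eigenspace of $E^\times\otimes K$, where $E$ is the field cut out by $\epsilon$. Its valuations above $p$ and $\Sigma_0$ vanish. So do those above $N_0$, where $\epsilon$ is non-trivial on the decomposition groups. It thus comes from the units of $E$ if $\epsilon\neq1$, and from $l_0$ if $\epsilon=1$. Being trivial at $p$, it is zero: in the first case by Leopoldt's conjecture for abelian fields \cite{Br}, and in the second because $\log l_0\neq0$. This proves the claim.

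So the elements $x_l=\rho_{12}(\gamma_l)c_0$ generate $I$. On each branch of $\T$, either $\rho$ is unramified at $l$ and $x_l=0$, or it is special at $l$ and $P_l=0$. Hence $x_lP_l=0$, and $X_l\mapsto x_l$ defines a surjection $R\to\T$ from the ring $R$ in the statement. If $I_R=(X_l:l\in\Sigma_0)$, then $I_R/I_R^2\cong(A/w)^r$.

\emph{Congruences.} For $k\geq4$ even, put
\[E_k=\tfrac12L(1-k,\epsilon)+\sum_{n\ge1}\sum_{d\mid n}\epsilon(d)d^{k-1}q^n,\qquad E_k^*=\prod_{l\in\Sigma}(1-V_l)E_k,\]
where $V_l$ replaces $z$ by $lz$. For $t\mid\prod_\Sigma l$, the constant term of $E_k(tz)$ at a cusp $a/c$ is $(\gcd(c,t)/t)^k$ times that of $E_k$, because $\epsilon$ is trivial on $\Sigma$. It follows that the constant terms of $E_k^*$ at the cusps are
\[C(k)=\tfrac12L(1-k,\epsilon)\prod_{l\in\Sigma}(1-l^{-k})\]
times numbers which do not depend on $k$.

Let $k_0=4(p-1)$ and $k=k_0p^j$. Let $\mathbf E$ be the level one Eisenstein series of weight $k_0$ with constant term $1$; its $q$-expansion is $p$-integral. Then
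\[E_k^*-\frac{C(k)}{C(k_0)}E^*_{k_0}\mathbf E^{p^j-1}\]
is a cusp form. The function $L_p(s,\epsilon)$ is regular at $s=1$ if $\epsilon\neq1$, and has a simple pole if $\epsilon=1$. In both cases $v_p(C(k))\geq rj-O(1)$ as $j\to\infty$. Also $U_pE_k^*\equiv E_k^*$ modulo $p^{k-1}$. So the ordinary projection of our cusp form is congruent to $E_k^*=q+\cdots$ modulo $p^{rj-O(1)}$.

Consequently, if an element of the Iwasawa algebra lies in the Eisenstein ideal of the cuspidal Hecke algebra, its value at $k_0p^j$ has valuation at least $rj-O(1)$. It therefore vanishes to order at least $r$ at weight $0$. We conclude that $\T^0/I\T^0=A/w^n$ with $n\geq r$, and $n$ is finite since no cuspidal branch is Eisenstein. The image of $\mathrm{Ann}_\T(I)$ in $A$ is $\eta=(w^n)$.

\emph{Conclusion.} The Wiles--Lenstra criterion \cite[Criterion I]{dSRS} applies to a surjection $R\to\T$ of augmented complete Noetherian local algebras over a complete discrete valuation ring $A$, with $\T$ finite flat and $\eta\ne0$. It says that the map is an isomorphism if $\mathrm{length}(I_R/I_R^2)\leq\mathrm{length}(A/\eta)$. This is the inequality $r\leq n$.
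\end{proof}

\begin{corollary}\label{newhida}
The tangent space of $\T$ has dimension $r+1$. The ring $\T/(P_l:l\in\Sigma_0)$ is reduced and of dimension one. Its branches are cuspidal Hida families through $e_0(1,\epsilon)$ which are special at every $l\in\Sigma_0$.
\end{corollary}
\begin{proof}
The relations $X_l\widetilde P_l$ lie in the square of the maximal ideal. The quotient in question has dimension at most one, and it is defined by $r$ equations in a regular ring of dimension $r+1$. So it is a complete intersection of dimension one. It is generically reduced because $\T$ is reduced, and hence it is reduced. The $P_l$ do not vanish on the Eisenstein branch.
\end{proof}

\subsection{A pairing}\label{pairing}
Put $\UU=\Z_{(p)}^\times\otimes K$, and let $\UU_\Sigma$ be the span of the primes in $\Sigma$. We extend $\log$ and $\ord_l$ linearly to $\UU$. Fix a cocycle $b_0\in Z^1(G_p,\Q_p(1))$ such that the Kummer class of each $x\in\Z_p^\times$ is $\log(x)[b_0]$. For $u\in\UU$, let $b_u\in Z^1(G,\chi)$ be the unique cocycle in the Kummer class of $u$ whose restriction to $G_p$ is $\log(u)b_0$.

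By (\ref{cohom}) there is a cochain $f_{u,v}\in C^1(G,\chi^2)$, unique up to a coboundary, with
\[df_{u,v}=\tfrac12(b_v\cup b_u-b_u\cup b_v).\]
The right hand side vanishes on $G_p$, so $f_{u,v}$ restricts to a cocycle there.

\begin{definition}
We let $\LL(u,v)$ be the class of $f_{u,v}|_{G_p}$ in $H^1(G_p,\chi^2)$. We identify this line with $K$ by the Bloch--Kato logarithm, normalised so that the next lemma holds.
\end{definition}

The form $\LL$ is visibly bilinear and alternating. The normalisation has no effect on the vanishing of $\det\LL_\Sigma$ or $\det\LL_\Sigma^+$.

\begin{lemma}\label{dilog}
If $z,1-z\in\Z_{(p)}^\times$, then $\LL(z,1-z)=D_p(z)$.
\end{lemma}
\begin{proof}
We recall three facts from \cite[\S\S1, 5, 7]{DCW}. The depth two unipotent \'etale fundamental group $\Pi$ of $\mathbb P^1\setminus\{0,1,\infty\}$, at the standard tangential base point, is the Heisenberg group, and its Lie algebra is the direct sum of Galois modules $\Q_p(1)X\oplus\Q_p(1)Y\oplus\Q_p(2)[X,Y]$. There is a non-abelian Bloch--Kato logarithm $H^1_f(G_p,\Pi)\cong\Pi_{\mathrm{dR}}$, whose construction is functorial in the group. It sends the torsor of paths to $z$ to
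\[\begin{pmatrix}1&\log z&-\Li_2(z)\\0&1&\log(1-z)\\0&0&1\end{pmatrix}
=\exp\big(\log(z)X+\log(1-z)Y-D_p(z)[X,Y]\big).\]

The torsor is represented by a cocycle $\exp(b_zX+b_{1-z}Y+f[X,Y])$ on $G$, and the cocycle condition says that $f$ is a choice of $f_{z,1-z}$. On $G_p$ the cocycle takes values in the abelian subgroup whose Lie algebra is spanned by $\log(z)X+\log(1-z)Y$ and $[X,Y]$. By functoriality, the coefficient of $[X,Y]$ in the display is the Bloch--Kato logarithm of $f|_{G_p}$, up to a non-zero constant independent of $z$.
\end{proof}

\subsection{First order deformations}\label{first}
Fix a cocycle $c$ whose class spans $H^1(G,\chi^{-1})$. For $u\in\UU$, we call a function $\tau:G\to K$ a \emph{deformation of class $u$} if
\[\tau=(\chi-1)\alpha+b_uc\quad\text{for a continuous cochain $\alpha$ with}\quad d\alpha=-b_u\cup c.\]
Here $b_uc$ is the pointwise product. For a $0$-cochain $\beta$, the substitution
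\begin{equation}\label{gauge}
(c,\alpha)\mapsto(c+d\beta,\ \alpha+b_u\cup\beta)
\end{equation}
leaves $\tau$ unchanged, so only the class of $c$ matters.

These functions arise as follows. Let $(\rho_{ij})$ be a representation with determinant $\chi$. Suppose that, in a quotient of the coefficient ring in which $\varepsilon\ne0$ is killed by the maximal ideal,
\begin{equation}\label{shape}
\rho_{11}=\chi(1+\varepsilon\alpha),\qquad\rho_{12}(g)\rho_{21}(h)=\varepsilon\, b_u(g)\chi(h)c(h).
\end{equation}
Then the formula for $\rho_{11}(gh)$ gives $d\alpha=-b_u\cup c$, and the determinant gives $\rho_{22}=1+\varepsilon(b_uc-\alpha)$. So the trace is $\chi+1+\varepsilon\tau$.

\begin{lemma}\label{recip}
For a suitable scaling of $c$, the following hold for every deformation $\tau$ of class $u$.
\begin{enumerate}
\item The class $u$ is determined by $\tau$. If $\tau$ factors through a quotient of $G$ unramified at $l\ne p$, then $\ord_l(u)=0$.
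\item There is a unique $\lambda\in K$ such that, for all primes $l\neq p$,
\[\tau(\sigma_l)=(l-1)\big(\LL(l,u)+\lambda\log l\big).\]
\item If $\log u=0$ and the homomorphism $\alpha|_{G_p}$ is unramified, then $\lambda=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Classes in $H^1(G,\chi^{\pm1})$ restrict injectively to homomorphisms on $\ker\chi$. On this subgroup $\tau=b_uc$, so $\tau$ determines $u$. If $g$ is in inertia at $l$ and $h\in\ker\chi$, then $c(g)=0$ and $\tau(gh)-\tau(h)=b_u(g)c(h)$. This proves (1).

For (2), put $y=\frac12b_lb_u+f_{l,u}$. Since $d(b_lb_u)=-b_l\cup b_u-b_u\cup b_l$, we have $dy=-b_l\cup b_u$. Therefore
\[\omega=b_l\cup\alpha+y\cup c\]
is a $2$-cocycle with values in $\chi$, and its local invariants sum to zero.

Let $q\neq p$ be a prime. The substitution (\ref{gauge}) changes $\omega$ by $-d(y\cup\beta)$, and $H^1(G_q,\chi^{-1})=0$. So to compute at $q$ we may assume $c|_{G_q}=0$. Then $\alpha|_{G_q}$ is a homomorphism, necessarily unramified, and $\tau(\sigma_q)=(q-1)\alpha(\sigma_q)$. By local class field theory the invariant of $\omega$ at $q$ is $\pm\ord_q(l)\tau(\sigma_q)/(q-1)$, with a universal sign.

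At $p$ we have
\[\omega|_{G_p}=\log(l)\Big(b_0\cup\alpha+\tfrac12\log(u)\,b_0^2\cup c\Big)+f_{l,u}\cup c.\]
The bracket is a cocycle which does not depend on $l$. By (\ref{cohom}) and local duality, the invariant of the last term is a fixed non-zero multiple of $\LL(l,u)$. After scaling $c$ we obtain (2), where $\lambda$ is, up to sign, the invariant of the bracket. Under the hypotheses of (3), the bracket is the cup product of the class of a unit with an unramified class, so its invariant is zero.
\end{proof}

\subsection{The point $e_2$}
\begin{proposition}\label{branch}
Let $O$ be the local ring of the normalisation of $\NN(1,\Sigma)$ at a point above $e_2$, and let $s$ be a uniformiser. There are $m\geq1$ and $0\neq u\in\UU_\Sigma$ such that, for all primes $l\neq p$,
\[P_l\equiv2(l^2-1)\LL(l,u)\,s^m\pmod{s^{m+1}}.\]
In particular $\LL(l,u)=0$ for all $l\in\Sigma$.
\end{proposition}
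\begin{proof}
Classical points accumulate at $e_2$, so the Galois representation over $\mathrm{Frac}(O)$ is absolutely irreducible. By Ribet's method \cite[\S2]{BC} it has a stable lattice $V=Ov_1\oplus Ov_2$ with the following properties: $\rho_{11}\equiv\chi$ and $\rho_{22}\equiv1$ modulo $s$; the entry $\rho_{21}$ is divisible by $s^m$ for some $m\geq1$; and $\rho_{12}$ and $\chi^{-1}s^{-m}\rho_{21}$ reduce to non-trivial classes in $H^1(G,\chi)$ and $H^1(G,\chi^{-1})$.

By Kisin's theorem, $D_{\mathrm{cris}}(V^\vee/s^{m+1})^{\varphi=U_p}$ is free of rank one over $O/s^{m+1}$. (This is \cite[Proposition 5.4]{Ki}, applied as in \cite[Lemme 6]{BC} to an affinoid neighbourhood over which $V$ is defined.) A generator is an $O$-linear $G_p$-equivariant map
\[\Phi:V\to(B_{\mathrm{cris}}\otimes O/s^{m+1})^{\varphi=U_p}\]
which is non-zero modulo $s$. Since $U_p\equiv p\neq1$, its reduction does not factor through the trivial quotient of $V/s$. So $\Phi(v_1)\not\equiv0$ modulo $s$, and $V/s$ is crystalline. Hence the class of $\rho_{12}$ is the Kummer class of a non-zero $u\in\UU_\Sigma$. After a change of basis,
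\[\rho_{12}\equiv b_u\pmod s,\qquad\rho_{21}\equiv s^m\chi c\pmod{s^{m+1}}.\]

Let $\rho'=\rho\otimes\langle\chi\rangle^{-w/2}$, which has determinant $\chi$. Modulo $s^m$, the function $\rho'_{11}/\chi$ is a character deforming the trivial one. For $l\in\Sigma$ we have $P_l=0$, so $\rho'(\sigma_l)$ has eigenvalues $l$ and $1$, and this character kills $\sigma_l$. As $\Sigma\neq\emptyset$ and $\log l\neq0$, it is trivial. So $\rho'$ satisfies (\ref{shape}) in $O/s^{m+1}$, with $\varepsilon=s^m$. By Lemma \ref{recip},
\[P_l\equiv2(l^2-1)\big(\LL(l,u)+\lambda\log l\big)s^m\pmod{s^{m+1}}.\]
It remains to prove that $\lambda=0$. The bracket vanishes for $l\in\Sigma$. Taking the linear combination given by $u$, and using $\LL(u,u)=0$, we get $\lambda\log u=0$.

We may therefore assume $\log u=0$, so that $b_u|_{G_p}=0$. Then $v_2$ is fixed by $G_p$ modulo $s$, which forces $\Phi(v_2)\equiv0$ modulo $s$. It follows that $g\Phi(v_1)=\rho_{11}(g)\Phi(v_1)$ for $g\in G_p$. Thus the character $\rho_{11}|_{G_p}$ modulo $s^{m+1}$ is crystalline, and so it is an unramified twist of $\chi$. It is realised on the subquotient $(Ov_1+s^mOv_2)/(s^{m+1}Ov_1+s^mOv_2)$ of $V$. The Sen polynomial of $V$ is $X(X-1-w)$, and evaluating at $X=1$ gives $w\equiv0$ modulo $s^{m+1}$. Hence $\rho'\equiv\rho$ modulo $s^{m+1}$, and $\alpha|_{G_p}$ is unramified. Lemma \ref{recip}(3) gives $\lambda=0$.
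\end{proof}

\begin{lemma}\label{uniformiser}
Let $\Delta$ be the set of primes dividing $\delta$ and let $l\nmid p\delta$. If $e_2\notin\NN(1,\Delta\cup\{l\})$, then $\E^D(1)$ is smooth at $e_2$ and $P_l$ is a uniformiser there.
\end{lemma}
\begin{proof}
Put $L=M_\emptyset$, which is non-zero because of the constant functions. By (\ref{criterion}), the cokernel of $i_l:L^2\to M_{\{l\}}$ is killed by some $w^n$. The map $i_l$ is injective, by (\ref{matrix}) and Lemma \ref{dichotomy}. So $\coker(i_l)$ is isomorphic to the kernel of $i_l$ modulo $w^n$.

An element $(f_1,f_2)$ of this kernel is determined by $f_1$, which factors through $Nm$. As $D_f^\times=D^\times\ker(Nm)\,U$, the form $f_1$ is determined by $y=f_1(1)$, and $y$ is fixed by the elements of $U$ of norm one. Invariance under upper unipotent matrices shows that $y$ is a constant in $A/w^n$. Invariance under diagonal matrices gives $\langle a\rangle^wy=y$ for all $a\in\Z_p^\times$, so $wy=0$. Hence $\coker(i_l)$ has length at most one.

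By Lemma \ref{ihara1}(3), $\coker(i_l)$ surjects onto $L/P_lL$. So $L$ is a cyclic module over $K[[P_l]]$, and it is free since it has infinite dimension. The completed Hecke algebra acting on $L$ contains $P_l$ and commutes with it, so it equals $K[[P_l]]$.
\end{proof}

\begin{theorem}\label{e2}
Let $\Sigma$ be a non-empty finite set of primes different from $p$. Then $e_2\in\NN(1,\Sigma)$ if and only if $\det\LL_\Sigma=0$.
\end{theorem}
\begin{proof}
If $e_2\in\NN(1,\Sigma)$, Proposition \ref{branch} gives a non-zero vector in the kernel of $\LL_\Sigma$.

Suppose $e_2\notin\NN(1,\Sigma)$. Then $|\Sigma|$ is even, since otherwise the constant functions on the definite algebra ramified at $\Sigma$ would give this point. Let $l\in\Sigma$, and apply Lemma \ref{uniformiser} to the definite algebra ramified at $\Sigma\setminus\{l\}$. Proposition \ref{branch}, for the set $\Sigma\setminus\{l\}$, then holds with $m=1$. It gives $u\in\UU_\Sigma$ with $\LL(l,u)\neq0$ and $\LL(q,u)=0$ for all other $q\in\Sigma$. So the image of $\LL_\Sigma$ contains every standard basis vector, and $\det\LL_\Sigma\ne0$.
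\end{proof}

\subsection{The point $e_0$}
\begin{theorem}\label{e0}
Let $\Sigma$ be a finite set of at least two primes different from $p$. Then $e_0\in\NN(1,\Sigma)$ if and only if $\det\LL_\Sigma^+=0$.
\end{theorem}
\begin{proof}
Let $\T$ be the ring of section \ref{hida} for $\epsilon=1$. It does not depend on $l_0$. Twist its Galois representation by $\chi\langle\chi\rangle^{-w/2}$, so that the determinant is $\chi$. Under a tangent vector $\T\to K[\varepsilon]/(\varepsilon^2)$ the twisted representation takes the shape (\ref{shape}), because $\mathcal C$ is cyclic. Here $u\in\UU_\Sigma$ and $\log u=0$, because $\rho_{12}$ vanishes on $G_p$. Lemma \ref{recip} therefore gives a linear map from the tangent space of $\T$ to
\[\{(u,\lambda)\in\UU_\Sigma\times K:\log u=0\}.\]
The derivative of $P_l$ is $2(l^2-1)(\LL(l,u)+\lambda\log l)$. If $(u,\lambda)=0$, the tangent vector kills $I=\mathcal{BC}$ and the $P_l$, which together generate the maximal ideal. So the map is injective. Both spaces have dimension $|\Sigma|$, by Corollary \ref{newhida}, so it is bijective. It follows that the tangent space of $\T/(P_l:l\in\Sigma)$ is the kernel of $\LL_\Sigma^+$.

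If $e_0\in\NN(1,\Sigma)$, this quotient has dimension one, so the kernel is non-zero. Conversely, let $(u,\lambda)$ be a non-zero element of the kernel. Then $u\neq0$, and we choose $l_0$ with $\ord_{l_0}(u)\neq0$. Our tangent vector factors through $\T/(P_l:l\in\Sigma_0)$, so by Lemma \ref{recip}(1) the pseudocharacter of this ring is ramified at $l_0$. The ring is reduced, by Corollary \ref{newhida}, so one of its branches is ramified at $l_0$. That branch is special at every prime of $\Sigma$.
\end{proof}

\section{Applications}
\subsection{Proof of the main theorem}
Put $\Sigma=\Omega\cup\{\q\mid\delta\}$. We must decide whether $\phi\in\NN(\n,\Sigma)$. If $F\neq\Q$, or if $\rho_\phi$ is absolutely irreducible, we add the primes of $\Omega$ one at a time, using Proposition \ref{notQ} or Proposition \ref{step}(2).

Suppose now that $F=\Q$ and $\rho_\phi$ is reducible. By Lemma \ref{list}, after a twist we have $\phi=e_k(\mu,\epsilon)$ with $k\in\{0,2\}$, and $\epsilon(l)=1$ for all $l\in\Sigma$.

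\emph{The case $\epsilon\neq1$.} Corollary \ref{newhida} gives a Hida family through $e_0(1,\epsilon)$ which is special at $\Sigma$. At the other primes different from $p$ it is a principal series of inertial type $1\oplus\epsilon$. By Lemma \ref{list}(2), its twist by $\mu$ has conductor dividing $\n$ away from $\Sigma\cup\{p\}$. So $e_0(\mu,\epsilon)\in\NN(\n,\Sigma)$. If $|\Sigma|$ is odd, Lemma \ref{list}(1) for the algebra ramified at $\Sigma$ gives $e_2(\mu,\epsilon)\in\NN(\n,\Sigma)$. If $|\Sigma|$ is even, we apply this to $\Sigma\setminus\{l\}$ for some $l\in\Omega$, and then use Proposition \ref{step}(1).

\emph{The case $\epsilon=1$ and $\n\neq1$.} Choose a prime $l_0\mid\n$. The point $e_k$ lies in $\NN(1,\Sigma)$ or in $\NN(1,\Sigma\cup\{l_0\})$. For $k=2$ this holds because one of the two sets has odd size, and for $k=0$ it is Corollary \ref{newhida} for the set $\Sigma\cup\{l_0\}$. Twist the resulting family by $\mu$. If $a_q$ is the conductor exponent of $\mu$ at $q\notin\Sigma\cup\{p\}$, the twisted family has conductor exponent $2a_q$ at $q\neq l_0$, and at most $\max(1,2a_{l_0})$ at $l_0$. These are bounded by the exponents of $\n$, by Lemma \ref{list}(2). So $\phi\in\NN(\n,\Sigma)$.

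\emph{The case $\epsilon=1$ and $\n=1$.} Here $\mu=1$, and we apply Theorems \ref{e2} and \ref{e0}.\qed

\begin{remark}
In \cite{N} the operator $U_\l$ is included in the construction of the eigenvariety. On an $\l$-new component it equals $\mathbf t(\sigma_\l)/(1+\N\l)$. So if the Hecke polynomial of $\phi$ at $\l$ has roots $\alpha$ and $(\N\l)\alpha$, our component passes through the point with $U_\l=\alpha$, as in \cite[Theorem 4.3]{N}.
\end{remark}

\subsection{Examples}\label{examples}
The constant functions satisfy the level raising condition at every prime. If $F\neq\Q$, the theorem applies to each subset of $\Omega$, and shows that at least $2^{|\Omega|}$ irreducible components of $\E^D(\n;\Omega)$ pass through their point. Over $\Q$ the behaviour is quite different.

\subsubsection{An explicit counterexample}
\begin{proposition}
Let $p=5$ and let $D/\Q$ have discriminant $2$. Then $e_2$ lies on no $3$-new component of $\E^D(1;\{3\})$. However, it lies on a $\{3,l\}$-new component of $\E^D(1;\{3,l\})$ for every prime $l\geq7$.
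\end{proposition}
\begin{proof}
By Theorem \ref{e2} we need only show that $2\LL(2,3)=\LL(4,-3)=D_5(4)$ is non-zero. We have $D_p(1/z)=-D_p(z)$ by \cite{Co}, so $D_5(-1)=0$. Also
\[2\,dD_p=\log(z)\,d\log(1-z)-\log(1-z)\,d\log(z).\]
Integrating on the residue disc of $-1$ gives
\[D_5(-1+x)=-\tfrac12\log(2)\log(1-x)+\sum_{n\geq3}a_nx^n,\]
where $a_n$ is a $\Z_5$-linear combination of the numbers $1/(nj)$ with $1\leq j<n$. At $x=5$ the first term has valuation $2$, and all the others have valuation at least $3$.
\end{proof}

\subsubsection{Counterexamples for every $p$}
\begin{proposition}
Let $D/\Q$ be ramified at the set of primes $\Delta$, and suppose that $\LL_\Delta$ has a one-dimensional kernel. (This is automatic if $\delta$ is prime.) Then for a set of primes $l$ of density one, $e_2$ lies on no $l$-new component of $\E^D(1;\{l\})$.
\end{proposition}
\begin{proof}
A branch of $\E^D(1)$ at $e_2$ gives, by the proof of Proposition \ref{branch}, a generator $u$ of the kernel and a non-zero class function $\tau$ with $\tau(\sigma_l)=(l-1)\LL(l,u)$.

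Suppose $\LL(l,u)\neq0$, and let $u'$ lie in the kernel of $\LL_{\Delta\cup\{l\}}$. Then $0=\LL(u',u)=\ord_l(u')\LL(l,u)$. So $u'$ lies in $\UU_\Delta$ and is a multiple of $u$, and $\LL(l,u')=0$ forces $u'=0$. By Theorem \ref{e2} it is thus enough to show that $\tau(\sigma_l)\neq0$ for a set of $l$ of density one.

Now $\tau$ is a regular function of the representation
\[\begin{pmatrix}\chi&b_u&\chi\alpha\\0&1&\chi c\\0&0&\chi\end{pmatrix}.\]
The Zariski closure of its image is an extension of $\mathbb G_m$ by a unipotent group, so it is connected. Hence $\tau$ vanishes on no non-empty open subset of the image, which is a $p$-adic Lie group. Its zero set therefore has Haar measure zero, and we conclude by the Chebotarev density theorem.
\end{proof}

\begin{remark}
We know no example in which $\LL_\Sigma$ or $\LL_\Sigma^+$ has even size and is singular, and we have not proved that there is none. By Lemma \ref{dilog}, ruling this out would include proving that $D_p(3)\neq0$ for every $p\geq5$.
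\end{remark}

\begin{thebibliography}{99}
\bibitem{BC} J. Bella\"iche and G. Chenevier, \emph{Lissit\'e de la courbe de Hecke de $\GL_2$ aux points Eisenstein critiques}, J. Inst. Math. Jussieu 5 (2006); arXiv:math/0405415.
\bibitem{BC2} J. Bella\"iche and G. Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque 324 (2009).
\bibitem{BDP} A. Betina, M. Dimitrov and A. Pozzi, \emph{On the failure of Gorensteinness at weight 1 Eisenstein points of the eigencurve}, arXiv:1804.00648.
\bibitem{Br} A. Brumer, \emph{On the units of algebraic number fields}, Mathematika 14 (1967).
\bibitem{Bu} K. Buzzard, \emph{On $p$-adic families of automorphic forms}, in Modular curves and abelian varieties, Progr. Math. 224 (2004).
\bibitem{Ca1} H. Carayol, \emph{Sur la mauvaise r\'eduction des courbes de Shimura}, Compositio Math. 59 (1986).
\bibitem{Ca2} H. Carayol, \emph{Sur les repr\'esentations $l$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986).
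\bibitem{Ch} G. Chenevier, \emph{Une correspondance de Jacquet--Langlands $p$-adique}, Duke Math. J. 126 (2005).
\bibitem{Co} R. Coleman, \emph{Dilogarithms, regulators and $p$-adic $L$-functions}, Invent. Math. 69 (1982).
\bibitem{DCW} I. Dan-Cohen and S. Wewers, \emph{Explicit Chabauty--Kim theory for the thrice punctured line in depth two}, Proc. London Math. Soc. 110 (2015); arXiv:1209.0276.
\bibitem{dSRS} B. de Smit, K. Rubin and R. Schoof, \emph{Criteria for complete intersections}, in Modular forms and Fermat's last theorem, Springer (1997).
\bibitem{DT} F. Diamond and R. Taylor, \emph{Non-optimal levels of mod $l$ modular representations}, Invent. Math. 115 (1994).
\bibitem{Ih} Y. Ihara, \emph{On modular curves over finite fields}, in Discrete subgroups of Lie groups and applications to moduli, Oxford Univ. Press (1975).
\bibitem{Ja} F. Jarvis, \emph{Mazur's principle for totally real fields of odd degree}, Compositio Math. 116 (1999).
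\bibitem{JN} C. Johansson and J. Newton, \emph{Irreducible components of extended eigenvarieties and interpolating Langlands functoriality}, Math. Res. Lett. 26 (2019).
\bibitem{Ki} M. Kisin, \emph{Overconvergent modular forms and the Fontaine--Mazur conjecture}, Invent. Math. 153 (2003).
\bibitem{Ma} D. Majumdar, \emph{Geometry of the eigencurve at critical Eisenstein series of weight 2}, arXiv:1307.4846.
\bibitem{MS} J. Manning and J. Shotton, \emph{Ihara's lemma for Shimura curves over totally real fields via patching}, Math. Ann. 379 (2021).
\bibitem{N1} J. Newton, \emph{Geometric level raising for $p$-adic automorphic forms}, Compositio Math. 147 (2011).
\bibitem{N2} J. Newton, \emph{Level raising and completed cohomology}, Int. Math. Res. Not. (2011).
\bibitem{N} J. Newton, \emph{Level raising for $p$-adic Hilbert modular forms}, arXiv:1409.6533.
\bibitem{Pa} A. Paulin, \emph{Geometric level raising and lowering on the eigencurve}, Manuscripta Math. 137 (2012).
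\bibitem{Ri} K. Ribet, \emph{Congruence relations between modular forms}, Proc. ICM (Warsaw, 1983).
\bibitem{SW} C. Skinner and A. Wiles, \emph{Ordinary representations and modular forms}, Proc. Nat. Acad. Sci. USA 94 (1997).
\bibitem{Ta} J. Tate, \emph{Relations between $K_2$ and Galois cohomology}, Invent. Math. 36 (1976).
\bibitem{Va} Y. Varshavsky, \emph{$p$-adic uniformization of unitary Shimura varieties II}, J. Differential Geom. 49 (1998).
\bibitem{WWE1} P. Wake and C. Wang-Erickson, \emph{The rank of Mazur's Eisenstein ideal}, Duke Math. J. 169 (2020).
\bibitem{WWE2} P. Wake and C. Wang-Erickson, \emph{The Eisenstein ideal with squarefree level}, Adv. Math. 380 (2021).
\bibitem{Wi} A. Wiles, \emph{On ordinary $\lambda$-adic representations associated to modular forms}, Invent. Math. 94 (1988).
\bibitem{Ya} X. Yang, \emph{On Ihara's lemma for definite unitary groups}, arXiv:2504.07504.
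\end{thebibliography}
\end{document}
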